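# Which Observational Designs Withstand Any Bounded Hidden Bias? Optimal Design Sensitivity with Crossed and Nested Decisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Design sensitivity is the amount of hidden bias that a large observational study can withstand. We ask how large it can be made, over all methods of analysis, when treatment is determined by several crossed or nested decisions. Each decision may be confounded as in the marginal sensitivity model, decisions may depend on one another, and bounded outcomes are otherwise unrestricted. We show that design sensitivity can be infinite only if every pattern of decisions is an integer affine combination of the patterns that lead to control. This condition is also sufficient whenever the treatment rule is monotone or the decisions are crossed. For monotone rules we find the order of the smallest detectable effect. It is $(\Lambda-1)(\Lambda_0-1)^{r-1}$, where $\Lambda$ is the bias allowed for, $\Lambda_0$ is the bias present, and $r$ is the fewest mutually nested decisions that suffice for treatment. When no nested decisions suffice, the average effect on the treated is consistently estimable for every finite $\Lambda$. A weighted estimator computed by linear programming attains the orders for monotone rules.

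## 1 Introduction

An observational study is more convincing when its conclusion survives a large unmeasured confounder. Rosenbaum (2004) proposed comparing designs by their *design sensitivity*, the level of confounding at which the large-sample power of a sensitivity analysis falls from one to zero. Huang, Soriano and Pimentel (2023) brought this measure to weighting and used it to evaluate trimming and augmentation. Such refinements face a ceiling. With one treatment decision per unit, no valid analysis improves on the sharp bounds of Dorn and Guo (2023), so in general a small effect can be explained by a small bias. This leaves a basic question for study design: which studies have no such ceiling?

We answer this question in terms of how treatment is assigned. Treatment often results from several decisions. A district offers a program and a school qualifies for it, or a region adopts a benefit and an occupation is covered. The first pair of decisions is *nested* and the second is *crossed*. We allow every decision to be confounded and determine what any analysis can achieve.

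The paper makes three contributions. First, we classify all monotone treatment rules under every arrangement of crossing and nesting. A single integer gives the order of the smallest detectable effect and sorts designs into three types. In the first, design sensitivity is finite. In the second, it is infinite although the effect cannot be consistently estimated. In the third, bounded confounding of any size can be removed.

Second, we treat arbitrary rules for crossed decisions. The criterion is arithmetic: it depends on the lattice generated by the control patterns. When it fails, the same lattice gives the exponent at which design sensitivity grows with effect size, apart from a degenerate case treated separately.

Third, the upper bounds are finite-sample results that assume neither independent decisions nor an outcome model. The lower bounds apply to every test and estimator.

Earlier work removes hidden bias by restricting outcomes or hypotheses. Howard and Pimentel (2021) obtain infinite design sensitivity for a sharp null hypothesis under suitably light-tailed alternatives. Rosenbaum (2006) and Rosenbaum and Zubizarreta (2025) construct comparisons that cancel biases of a specified form. The closest results concern two-way panels. Athey and Imbens (2025) and Deaner, Hsiang and Zeleneev (2025) estimate average effects under smooth latent factor models with latent overlap; see also Imbens and Viviano (2023) and Imbens, Kallus and Mao (2021). We take from this literature the idea that control outcomes act as proxies for hidden traits. Weinstein and Blei (2024) study identification from nested data, and Rambachan and Roth (2022) study finite populations with unknown assignment probabilities. To our knowledge, no earlier work characterizes the assignment structures for which a bound on hidden bias is enough.

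Section 2 gives the set-up. Sections 3 and 4 treat monotone rules and crossed decisions. Section 5 compares designs, and Section 6 concludes. All proofs are in Appendix A.

## 2 Background

### 2.1 Set-Up, Notation, and Assumptions

We describe crossing and nesting by a partial order, as in experimental design (Bailey, 2008). There are $k$ *factors*, indexed by $[k]=\{1,\dots,k\}$, and $g\prec f$ means that $g$ is nested in $f$. Coarser factors are numbered first, so $g\prec f$ implies $g>f$. Two factors are *crossed* if neither is nested in the other. A *chain* is a set of factors no two of which are crossed.

Units are indexed by $i=(i_1,\dots,i_k)$ with $1\le i_f\le N_f$. Unit $i$ has a known size $m_i\ge 0$, with $\sum_i m_i=1$. Zero sizes accommodate incomplete layouts. For an array $H$ indexed by units, write $\langle H\rangle=\sum_i m_iH_i$. Arrays are multiplied entrywise.

An *$f$-array* is an array that depends on $i$ only through $(i_h)_{h\succeq f}$. Factor $f$ makes one binary decision for each value of these coordinates, and the decisions form the $f$-array $A_f$. The *pattern* of unit $i$ is $A(i)\in\{0,1\}^k$. We identify a pattern with the set of factors equal to one.

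A treatment rule is a nonempty proper subset $\Omega\subset\{0,1\}^k$ of *control patterns*, and $Z_i=\mathbf 1\{A(i)\notin\Omega\}$. The rule is *monotone* if subsets of control patterns are control patterns. A *design* is a partial order together with a rule.

**Assumption 1 (Observed Data).** Each unit has potential outcomes $Y_i(0),Y_i(1)\in[0,1]$. We observe every decision and $Y_i=Y_i(Z_i)$.

Decisions therefore affect outcomes only through treatment. They are also recorded when they turn out not to matter, as when a school qualifies in a district that makes no offer.

The estimand is the average treatment effect on the treated (ATT),
$$\tau=\frac{\langle ZY\rangle-T}{\rho},\qquad T=\langle ZY(0)\rangle,\qquad \rho=\langle Z\rangle,$$
with $\tau=0$ if $\rho=0$. Only $T$ is unknown.

An *$f$-line* is a maximal set of units that agree in all coordinates other than $i_f$. Replication is measured by
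$$\delta=\max_f\ \sum_{f\text{-lines }\ell}\Big(\sum_{i\in\ell}m_i^2\Big)^{1/2}.$$
With equal sizes, $\delta=(\min_fN_f)^{-1/2}$. If $k=2$ and the sizes are uniform on the edges of a bipartite graph of minimum degree $d$, then $\delta\le d^{-1/2}$. Limits are taken along any sequence of layouts with the design fixed and $\delta\to0$.

### 2.2 Review: The Marginal Sensitivity Model

The marginal sensitivity model bounds the ratio of true to nominal odds of treatment (Tan, 2006; Zhao, Small and Bhattacharya, 2019). We apply it to each decision. Let $w_f$ be a fixed $f$-array of nominal odds, such as odds based on observed covariates, with $1/W\le w_f\le W$.

**Assumption 2 (Bounded Hidden Bias).** Given all potential outcomes and all other decisions, the odds that a decision of factor $f$ equals one lie between $w_f/\Lambda$ and $\Lambda w_f$.

Let $\mathcal M(\Lambda)$ be the set of joint distributions satisfying both assumptions. Potential outcomes may be fixed, or random with any dependence. For $k=1$ this is a finite-population form of the usual model.

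Throughout, $K$ is any number with $K\ge W\Lambda$. The letters $c$ and $C$ denote positive constants that depend only on $k$ and $K$ and may change between appearances.

### 2.3 From Design Sensitivity to Optimal Design Sensitivity

Fix $\alpha\in(0,1)$. A test is *valid at $\Lambda$* if $P(\text{reject},\ \tau\le0)\le\alpha$ for all $P\in\mathcal M(\Lambda)$. For $1\le\Lambda_0\le\Lambda$, the *detection threshold* $\xi(\Lambda,\Lambda_0)$ is the infimum of those $t>0$ for which some sequence of tests valid at $\Lambda$ satisfies
$$\sup_{P\in\mathcal M(\Lambda_0)}P(\text{do not reject},\ \tau\ge t)\longrightarrow0 .$$
The case $\Lambda_0=1$ is Rosenbaum's favorable situation, in which no bias is present but the analyst cannot know this. The *optimal design sensitivity* at effect size $t$ is
$$\widetilde\Lambda(t)=\sup\{\Lambda\ge1:\xi(\Lambda,1)<t\}.$$
It is the design sensitivity that the best analysis can guarantee for all outcome distributions. We call it *infinite* if $\widetilde\Lambda(t)=\infty$ for all $t>0$.

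## 3 Design Sensitivity for Monotone Rules

### 3.1 The Detection Threshold

Let $r$ be the size of the smallest chain that is a treated pattern, with $r=\infty$ if there is none. Thus $r$ is the fewest mutually nested decisions that suffice for treatment.

**Theorem 3.1 (Detection Threshold for Monotone Rules).** Consider any partial order and any monotone rule. If $r<\infty$, then
$$c(\Lambda-1)(\Lambda_0-1)^{r-1}\ \le\ \xi(\Lambda,\Lambda_0)\ \le\ C(\Lambda-1)(\Lambda_0-1)^{r-1},$$
with $0^0=1$. If $r=\infty$, then $\xi(\Lambda,\Lambda_0)=0$.

For estimation, define the minimax risk $\mathcal R(\Lambda)=\inf_{\hat\tau}\sup_{P\in\mathcal M(\Lambda)}E|\hat\tau-\tau|$.

**Corollary 3.1 (Three Types of Design).** For a monotone rule:

1. If $r=1$, then $\widetilde\Lambda(t)-1\asymp t$ as $t\downarrow0$.
2. If $2\le r<\infty$, the optimal design sensitivity is infinite.
3. If $r=\infty$, it is infinite, and $\mathcal R(\Lambda)\le C\delta$ for every finite $\Lambda$.

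In the first two cases, $c(\Lambda-1)^r-o(1)\le\mathcal R(\Lambda)\le C\{(\Lambda-1)^r+\delta\}$.

The school example explains the second type. Districts that make no offer reveal whether qualifying schools differ from other schools. Because the odds of an offer are bounded, offering districts cannot be of a kind that is absent among the rest. An absence of bias can therefore be confirmed. If qualification is biased, however, the direction of the bias may vary by district. It cannot be seen in offering districts, and offers may favor one direction. The two biases then multiply.

With crossed decisions, the same occupations appear in many regions. The bias can then be corrected as well as detected.

### 3.2 A Weighted Estimator that Attains the Threshold

**Theorem 3.2 (Finite-Sample Guarantee).** For any partial order and monotone rule, linear programming yields a weighted sum $\hat T$ of control outcomes and a statistic $\hat\beta\ge0$ such that
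$$E\big(|\hat T-T|-\hat\beta\big)_+\le C\delta\qquad\text{for all }P\in\mathcal M(\Lambda).\tag{1}$$
If $r<\infty$, then
$$E\big(\hat\beta-C(\Lambda-1)(\Lambda_0-1)^{r-1}\big)_+\le C\delta\qquad\text{for all }P\in\mathcal M(\Lambda_0).\tag{2}$$
If $r=\infty$, then $\hat\beta=0$, and the weights are nonnegative and use $w$ and $\Lambda$ only through $K$.

By Markov's inequality, the interval
$$\rho^{-1}\big\{\langle ZY\rangle-\hat T\pm(\hat\beta+C\delta/\alpha)\big\}$$
covers $\tau$ with probability at least $1-\alpha$; we take the whole line if $\rho=0$. Its length adapts to $\Lambda_0$, which need not be known. The constant in (1) is polynomial in $K$, so for $r=\infty$ consistency persists when $\Lambda$ grows like a small power of $1/\delta$.

**Example 3.1 (Two Crossed Decisions).** Suppose a unit is treated when both its row and its column are selected. Choose weights in $[0,K]$ for the unselected rows to reproduce the total outcome of the selected rows in each unselected column, minimizing the total absolute imbalance. Choose column weights in the same way. Then $\hat T$ applies the product of the two weights to units whose row and column are both unselected. Row and column weights of this kind are familiar from Arkhangelsky et al. (2021). For general designs they are computed recursively (Lemma A.3).

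## 4 Design Sensitivity for Crossed Decisions

We now drop monotonicity. An *integer affine combination* is a linear combination with integer coefficients that sum to one. Say that $\Omega$ *generates* a set $S$ of factors if every vector in $\{0,1\}^S$ is an integer affine combination of control patterns restricted to $S$. Let $s$ be the size of the smallest set that $\Omega$ does not generate, with $s=\infty$ if $\Omega$ generates $[k]$.

**Theorem 4.1 (Detection Threshold for General Rules).**

(a) For every design with $s<\infty$, we have $\xi(\Lambda,\Lambda_0)\ge c(\Lambda-1)^s$ and $\mathcal R(\Lambda)\ge c(\Lambda-1)^s-o(1)$.

(b) If all factors are crossed and $s=\infty$, then $\xi(\Lambda,\Lambda_0)=0$ and $\mathcal R(\Lambda)\le C\delta$ for every finite $\Lambda$.

(c) If all factors are crossed, $s<\infty$, and $\Omega$ lies in no hyperplane, then $\xi(\Lambda,\Lambda_0)\le C(\Lambda-1)^s$ and $\mathcal R(\Lambda)\le C\{(\Lambda-1)^s+\delta\}$. Hence $\widetilde\Lambda(t)-1\asymp t^{1/s}$ as $t\downarrow0$.

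A monotone rule has $s=1$ if $r=1$. Otherwise $\Omega$ contains zero and all unit vectors, so $s=\infty$. The two theorems therefore give a common criterion.

**Corollary 4.1 (Infinite Design Sensitivity).** Suppose the rule is monotone or all factors are crossed. The optimal design sensitivity is infinite if and only if every treated pattern is an integer affine combination of control patterns. The condition is necessary in every design.

If mean outcomes were additive in the decisions, a treated pattern's mean could be recovered whenever that pattern is a *real* affine combination of control patterns. For crossed decisions with many levels, bounded hidden bias can replace additivity exactly when the coefficients can be taken to be integers. Integer lattices also govern the completion of rank-one tensors (Kahle et al., 2017). Here the outcome array may have any rank.

**Remark 4.1.** Suppose all factors are crossed and $\Omega$ lies in a hyperplane, so that $s<\infty$. Then $\xi(\Lambda,\Lambda_0)\le C(\Lambda-1)$. This order is exact if the mean nominal pattern $\bar p=(\langle w_f/(1+w_f)\rangle)_{f\in[k]}$ stays away from the hyperplane, with a lower constant that depends on the distance.

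## 5 Comparing Designs

The indices $r$ and $s$ can be computed before any outcome is seen. Table 1 lists examples.

**Table 1.** Optimal design sensitivity for small effects $t$, and whether the ATT is consistently estimable when $\Lambda>1$.

| Treatment is received when | Structure | Index | $\widetilde\Lambda(t)$ | Estimable |
|---|---|---|---|---|
| A subject or cluster enrolls | One factor | $r=1$ | $1+\Theta(t)$ | No |
| Either of two decisions is positive | Any | $r=1$ | $1+\Theta(t)$ | No |
| A district offers and a school qualifies | Nested | $r=2$ | $\infty$ | No |
| A region offers and an occupation qualifies | Crossed | $r=\infty$ | $\infty$ | Yes |
| At least two of state, county and industry approve | County nested in state | $r=2$ | $\infty$ | No |
| At least two of three decisions are positive | Crossed | $r=\infty$ | $\infty$ | Yes |
| An odd number of $k\ge3$ decisions are positive | Crossed | $s=k$ | $1+\Theta(t^{1/k})$ | No |
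| One, three or four of five decisions are positive | Crossed | $s=\infty$ | $\infty$ | Yes |

The last two rows show that the arithmetic matters. Under the parity rule, an additive model would identify the ATT, yet design sensitivity is finite. Under the last rule, no two control patterns differ in a single decision, so no comparison of controls isolates the bias of one factor. The ATT is nevertheless estimable.

The lower bounds cover all weighted, augmented and matched analyses of $\tau$. These choices can improve constants, and can help greatly for particular outcome distributions, but they cannot improve the orders in Table 1. Recording a second decision that is required for treatment can.

## 6 Conclusion

We characterized infinite design sensitivity for monotone rules under any crossing and nesting, and for all rules under crossing. The proofs also give the order of the unavoidable bias.

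The results rest on the two assumptions. A decision that affects outcomes directly violates Assumption 1. A policy that begins on a fixed date violates Assumption 2 for the time factor, because the status of almost every period is determined by the other periods.

Several questions remain. For non-monotone rules with nesting, we prove only necessity. We do not determine sharp constants or the optimal dependence on $\delta$, and we give no efficient algorithm for the estimator in Theorem 4.1. A classification under the variance-based sensitivity model would also be valuable.

## Appendix A: Proofs

Write $O_f=1-A_f$ and $\Delta_f=A_f-w_fO_f$. For a set $S$ of factors, $A_S$, $O_S$, $\Delta_S$ and $w_S$ denote products over $f\in S$. Let ${\downarrow}S$ be the set of factors equal to or nested in a member of $S$. "Bounded" means bounded in absolute value by some $C$.

A *$D$-slice* is a set of units obtained by fixing all coordinates outside $D\subseteq[k]$. Define
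$$\|H\|_D=\sum_{D\text{-slices }\ell}\Big|\sum_{i\in\ell}m_iH_i\Big|.$$
This seminorm decreases as $D$ grows, and $\|H\|_{[k]}=|\langle H\rangle|$. If $x$ does not vary with the coordinates in $D$, then $\|xH\|_D\le\|x\|_\infty\|H\|_D$. An $f$-array does not vary with $i_g$ when $g>f$.

### A.1 Preliminary Lemmas

Fix $P\in\mathcal M(\Lambda)$ and list the decisions of factor $f$ in a fixed order. Let $\lambda_f$ give the odds of each decision conditional on $Y(0)$, on all decisions of the other factors, and on the earlier decisions of $f$. These conditional probabilities are averages of those in Assumption 2. Hence $\lambda_f$ is a random $f$-array with
$$w_f/\Lambda\le\lambda_f\le\Lambda w_f,\qquad |\lambda_f-w_f|\le\min\{K,\ K(\Lambda-1)\}.$$
Put $R_f=A_f-\lambda_fO_f$.

**Lemma A.1 (Balance).** If $H$ is a bounded function of $Y(0)$ and the decisions of factors other than $f$, then $E\|R_fH\|_{\{f\}}\le C\delta$.

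*Proof.* Condition on $Y(0)$ and the other factors. The values of $R_f$ at successive decisions are martingale differences with conditional variance $\lambda_f\le K$. The units on an $f$-line $\ell$ are governed by distinct decisions of $f$. Therefore $E|\sum_{i\in\ell}m_iH_iR_{f}(i)|\le C(\sum_{i\in\ell}m_i^2)^{1/2}$. Sum over lines. ∎

**Lemma A.2 (Switching Decisions Off).** Let $S\subseteq D$. For each $f\in S$, let $(B_f,\mu_f)$ be either $(A_f,\lambda_f)$ or $(\Delta_f,\lambda_f-w_f)$. Let $H$ be a bounded function of $Y(0)$ and the decisions of factors outside $S$. Let $x$ be any bounded random array that does not vary with the coordinates in $S$. Then
$$E\Big\|xH\Big(\prod_{f\in S}B_f-\prod_{f\in S}\mu_fO_f\Big)\Big\|_D\le C\delta .$$

*Proof.* In both cases $B_f-\mu_fO_f=R_f$. The array telescopes into a sum over $f\in S$ of the terms
$$\Big[x\prod_{g<f}\mu_g\Big]\,R_f\,\Big[H\prod_{g<f}O_g\prod_{g>f}B_g\Big],$$
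with products over $g\in S$. The first bracket is bounded and constant on $f$-lines. The second satisfies the hypothesis of Lemma A.1. Since $\|\cdot\|_D\le\|\cdot\|_{\{f\}}$, the claim follows. ∎

The array $x$ in Lemma A.2 may depend on all the data. This is why no sample splitting is needed below.

**Lemma A.3 (Recovery from Chains).** Let $D={\downarrow}D$ and $b\subseteq D$. Let $H$ be a bounded function of $Y(0)$ and the decisions of factors outside $D$. Suppose $H_i$ can be computed from the data at every unit whose pattern, restricted to $D$, is a chain contained in $b$. Then linear programming yields weights $0\le x\le K^k$ with
$$E\big\|H(A_bO_{D\setminus b}-xO_D)\big\|_D\le C\delta .$$

*Proof.* We use induction on $|D|$. If $b$ is empty, take $x=1$.

*Step 1: weights for one factor.* Fix $f\in b$. Let $F={\downarrow}\{f\}$, $D'=F\setminus\{f\}$ and $H'=HO_{D\setminus F}$. Consider a unit whose pattern on $D'$ is a chain contained in $b$. Either $H'$ vanishes there, or the unit's pattern on $D$ is that chain with $f$ possibly added, which is again a chain in $b$. So $H'$ is computable at that unit. The induction hypothesis for $(D',b\cap D',H')$ gives weights $x'$.

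Let $\mathcal W_f$ be the set of arrays with values in $[0,K]$ that vary only with coordinates $h\notin D$ or $h\succeq f$. It contains $\lambda_f$. For $\lambda\in\mathcal W_f$ define
$$Q_f(\lambda)=\big\|(A_f-\lambda O_f)H'A_{b\cap D'}O_{D'\setminus b}\big\|_F,\qquad \hat Q_f(\lambda)=\big\|(A_f-\lambda O_f)H'x'O_{D'}\big\|_F .$$
The function $\hat Q_f$ is computable, because it uses $H$ only where the pattern on $D$ is $\emptyset$ or $\{f\}$. Let $\hat\lambda_f$ minimize it over $\mathcal W_f$. This is a linear program.

The multiplier $A_f-\lambda O_f$ does not vary with the coordinates in $D'$. The induction hypothesis therefore gives $E\sup_\lambda|\hat Q_f(\lambda)-Q_f(\lambda)|\le C\delta$. Lemma A.1 gives $EQ_f(\lambda_f)\le C\delta$. Consequently
$$EQ_f(\hat\lambda_f)\le C\delta.\tag{3}$$

*Step 2: combining the weights.* Set $x=\prod_{f\in b}\hat\lambda_f$. Write $b_{>f}$ and $b_{\ge f}$ for the corresponding parts of $b$, and let $x_{<f}=\prod_{g\in b,\,g<f}\hat\lambda_g$. Then
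$$H(A_bO_{D\setminus b}-xO_D)=\sum_{f\in b}x_{<f}(A_f-\hat\lambda_fO_f)\,HA_{b_{>f}}O_{D\setminus b_{\ge f}} .$$
Fix $f$, with $F$, $D'$ and $H'$ as in Step 1, and put $S=b_{>f}\setminus D'$. The multiplier $x_{<f}(A_f-\hat\lambda_fO_f)$ does not vary with the coordinates in $S$. By Lemma A.2 we may replace $A_S$ by $\prod_{g\in S}\lambda_gO_g$, at an expected cost of at most $C\delta$ in $\|\cdot\|_D$. The term for $f$ becomes
$$\Big[x_{<f}\prod_{g\in S}\lambda_g\Big](A_f-\hat\lambda_fO_f)H'A_{b\cap D'}O_{D'\setminus b}.$$
The bracket does not vary with the coordinates in $F$. For $x_{<f}$, this holds because those coordinates lie in $D$ and are numbered $f$ or later. For $\lambda_g$, it holds because $g\preceq h$ with $h\in F$ would imply $g\in F$. The seminorm of the term is thus at most $CQ_f(\hat\lambda_f)$, and (3) completes the proof. ∎

### A.2 Theorem 3.2 (Finite-Sample Guarantee)

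We have $T=\sum_{b\notin\Omega}\langle Y(0)A_bO_{b^c}\rangle$. If $r=\infty$, every chain is a control pattern. Apply Lemma A.3 to each $b$, with $D=[k]$ and $H=Y(0)$, and sum the results.

Suppose $r<\infty$. Substituting $A_f=\Delta_f+w_fO_f$ gives
$$T=\sum_{b\notin\Omega}\sum_{S\subseteq b}M(b,S),\qquad M(b,S)=\langle Y(0)w_{b\setminus S}\Delta_SO_{S^c}\rangle .$$
We estimate the terms with $|S|<r$ and bound the others from the data.

*Terms with $|S|<r$.* Expanding $\Delta_S$ gives
$$M(b,S)=\sum_{a\subseteq S}(-1)^{|S\setminus a|}\langle Y(0)w_{b\setminus a}A_aO_{a^c}\rangle .$$
Every chain in $a$ has size less than $r$ and so is a control pattern. Lemma A.3 with $D=[k]$ estimates each summand with expected error at most $C\delta$. Let $\hat T$ be the signed sum of all these estimates.

*Terms with $|S|\ge r$.* Let $B$ consist of the $r-1$ largest-numbered elements of $S$, and let $D={\downarrow}B$. The set $S\setminus B$ is nonempty and disjoint from $D$. Define
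$$V=Y(0)w_{b\setminus S}\Delta_BO_{B^c},\qquad J=\|V\|_D .$$
By Lemma A.2 applied to $S\setminus B$, the term $M(b,S)$ differs from $\langle V\prod_{f\in S\setminus B}(\lambda_f-w_f)\rangle$ by at most $C\delta$ in expectation. The product does not vary with the coordinates in $D$, and it is at most $K^k(\Lambda-1)$ in absolute value. Hence
$$E\big(|M(b,S)|-K^k(\Lambda-1)J\big)_+\le C\delta.\tag{4}$$

To estimate $J$, write
$$V=\sum_{a\subseteq B}(-1)^{|B\setminus a|}H_aA_aO_{D\setminus a},\qquad H_a=Y(0)w_{b\setminus S}w_{B\setminus a}O_{D^c}.$$
Take a unit whose pattern on $D$ is a chain in $a$. Either $H_a=0$ there, or that chain is the unit's whole pattern and the unit is a control. Lemma A.3 therefore applies to each $H_a$. It yields a computable array $\hat V$ with $E\|\hat V-V\|_D\le C\delta$. Put $\hat J=\|\hat V\|_D$, and let $\hat\beta$ be $K^k(\Lambda-1)$ times the sum of $\hat J$ over all these terms. Then (4) gives (1).

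Finally, if $P\in\mathcal M(\Lambda_0)$, then $|\lambda_f-w_f|\le K(\Lambda_0-1)$. Lemma A.2 applied to $B$ gives $E(J-C(\Lambda_0-1)^{r-1})_+\le C\delta$, which proves (2). ∎

### A.3 Two Reductions

**Lemma A.4 (Upper Bounds).** Suppose (1) holds and, for a constant $\beta$, $E(\hat\beta-\beta)_+\le C\delta$ on $\mathcal M(\Lambda_0)$. Then $\xi(\Lambda,\Lambda_0)\le C\beta$. If $\Lambda_0=\Lambda$, then also $\mathcal R(\Lambda)\le C(\beta+\delta)$.

*Proof.* Apply Lemma A.1 with $H$ the indicator of a pattern on the other factors. It shows that changing one coordinate of a pattern leaves at least a fraction $1/K$ of its total size, up to an error of mean at most $C\delta$. Some pattern has total size at least $2^{-k}$, and it is within $k$ changes of a treated pattern. Therefore $E((2K)^{-k}-\rho)_+\le C\delta$.

Reject when $\langle ZY\rangle-\hat T>\hat\beta+C\delta/\alpha$, with $C$ from (1). This test is valid by Markov's inequality. Uniformly over $\mathcal M(\Lambda_0)$, failure to reject implies $\rho\tau\le2\beta+o_P(1)$. Hence $\xi\le2(2K)^k\beta$.

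For estimation, truncate $(\langle ZY\rangle-\hat T)/\rho$ to $[-1,1]$. Its error is at most $C|\hat T-T|$ on the event $\rho\ge(2K)^{-k}/2$. The complement has probability at most $C\delta$. ∎

Call a distribution a *label model* if each decision comes with a hidden label, the decision–label pairs are independent, and $Y_i(0)$ is a function of the $k$ labels governing unit $i$. With $Y(1)$ constant, Assumption 2 holds whenever each decision's odds given its own label lie in the required range.

**Lemma A.5 (Lower Bounds).** Let $P_0\in\mathcal M(\Lambda_0)$ and $P_1\in\mathcal M(\Lambda)$ be label models with the same joint distribution of decisions and control outcomes. Suppose $E_1T-E_0T\ge\gamma>0$ along the sequence of layouts. Then $\xi(\Lambda,\Lambda_0)\ge\gamma/2$ and $\mathcal R(\Lambda)\ge\gamma/4-o(1)$.

*Proof.* In both models set $Y(1)$ equal to the constant $(E_0T+E_1T)/(2E\rho)$, which lies in $[0,1]$. The data then have the same distribution under both. The mean of $\rho\tau$ is at least $\gamma/2$ under $P_0$ and at most $-\gamma/2$ under $P_1$.

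Two units contribute independently to $\rho\tau$ unless they share a coordinate. By Minkowski's inequality,
$$\operatorname{var}(\rho\tau)\le\sum_f\sum_j\Big(\sum_{i:\,i_f=j}m_i\Big)^2\le k\delta^2 .$$
Since $\rho\le1$, we get $\tau\ge\gamma/2-o_P(1)$ under $P_0$ and $\tau\le-\gamma/2+o_P(1)$ under $P_1$.

A valid test thus rejects with probability at most $\alpha+o(1)$ under $P_1$, and hence under $P_0$. Any estimator has the wrong sign with probability at least $1/2$ under one of the two models. ∎

### A.4 Theorem 3.1 (Detection Threshold for Monotone Rules) and Corollary 3.1

The upper bounds follow from Theorem 3.2 and Lemma A.4.

For the lower bounds, let $f_1\succ\dots\succ f_r$ be a treated chain. Draw all decisions independently at their nominal odds. Give each decision of $f_j$ a label $U_j\in\{-1,1\}$, with mean $0$ if the decision is zero and mean $\varepsilon_j$ if it is one. The odds of the decision given its label are $w_{f_j}(1+\varepsilon_jU_j)$. Set
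$$Y(0)=\tfrac12(1+U_1\cdots U_r).$$
In both models take $\varepsilon_j=1-1/\Lambda_0$ for $j\ge2$. Take $\varepsilon_1=0$ under $P_0$ and $\varepsilon_1=1-1/\Lambda$ under $P_1$. Then $P_0\in\mathcal M(\Lambda_0)$ and $P_1\in\mathcal M(\Lambda)$.

We claim that the control outcomes have the same distribution in both models. Condition on all decisions. The models differ only in the labels of positive decisions of $f_1$. Fix one such decision $v$. Call a decision of $f_j$ below $v$ a *first refusal* if it is zero while the decisions of $f_1,\dots,f_{j-1}$ above it are all one.

By monotonicity, each control unit below $v$ is governed by exactly one first refusal. Flipping the label of $v$ together with the labels of all its first refusals therefore leaves every control outcome unchanged. The labels of first refusals are independent fair signs. So the distribution of the control outcomes, given the labels of $f_1$, does not depend on the label of $v$. This proves the claim.

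Given the decisions, $U_1\cdots U_r$ has mean $\prod_j\varepsilon_jA_{f_j}$, which vanishes on control units. Each decision equals one with probability at least $1/(1+W)$. Thus
$$E_1T-E_0T\ge\tfrac12(1+W)^{-r}(1-1/\Lambda)(1-1/\Lambda_0)^{r-1}.$$
Lemma A.5 gives the lower bound on $\xi$, and taking $\Lambda_0=\Lambda$ gives the lower bound on $\mathcal R$.

The claims about $\widetilde\Lambda$ follow by setting $\Lambda_0=1$. For small $t$ when $r=1$, use $K=2W$ and the fact that $\xi$ is nondecreasing in $\Lambda$. ∎

### A.5 Theorem 4.1 (Detection Threshold for General Rules): Lower Bound

Fix $a_0\in\Omega$, and let $L\subseteq\mathbb Z^k$ be the lattice generated by $\{a-a_0:a\in\Omega\}$. Then $\Omega$ generates $S$ exactly when the projection of $L$ onto $S$ is $\mathbb Z^S$. Every nontrivial finitely generated abelian group has a nontrivial character. Hence $s$ is the smallest support size of a nonzero $\theta\in(\mathbb R/2\pi\mathbb Z)^k$ with $\theta\cdot L=0$.

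Choose such a $\theta$, depending only on $\Omega$, with support $S$ of size $s$. Draw all decisions independently at their nominal odds. For each decision of a factor $f\in S$, draw an independent angle $U_f$ with density
$$q(u)=\frac{1+\kappa\cos u}{2\pi},\qquad \kappa=\frac{\Lambda-1}{\Lambda+1}.$$
Under $P_0$ the label is $U_f$. Under $P_1$ it is $U_f'=U_f+\theta_fA_f$. The outcomes in the two models are, respectively,
$$Y(0)=\tfrac12\Big\{1-\cos\sum_{f\in S}U_f\Big\}\qquad\text{and}\qquad Y(0)=\tfrac12\Big\{1-\cos\Big(\sum_{f\in S}U'_f-\theta\cdot a_0\Big)\Big\}.$$
These agree at every control unit. Clearly $P_0\in\mathcal M(1)$. Under $P_1$, the odds given $U_f'=u$ are $w_fq(u-\theta_f)/q(u)$, so $P_1\in\mathcal M(\Lambda)$.

Since $Ee^{\sqrt{-1}\,U_f}=\kappa/2$,
$$E_1T-E_0T=\tfrac12(\kappa/2)^s\,E\big\langle1-\cos\{\theta\cdot(A-a_0)\}\big\rangle .$$
The integrand is nonnegative. It is positive at the pattern obtained by changing one coordinate of $a_0$ in $S$, and this pattern has probability at least $(1+W)^{-k}$. The difference is therefore at least $c(\Lambda-1)^s$. Lemma A.5 proves (a). ∎

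### A.6 Theorem 4.1: Upper Bounds

All factors are now crossed, so an $f$-array is a vector indexed by $i_f$. For an array $y$ with entries in $[0,1]$, define
$$\Phi_y(x_1,\dots,x_k)=\langle yx_1\cdots x_k\rangle,\qquad |x|_{f,y}=\|xy\|_{\{f\}},$$
where $x_f$ and $x$ are $f$-arrays. If the other arguments are bounded, changing $x_f$ by $x$ changes $\Phi_y$ by at most $C|x|_{f,y}$.

The *defect* $\eta(y)$ is the least $\eta\ge0$ such that both of the following hold for every $f$.

(i) Some $f$-array $\lambda$ with $w_f/\Lambda\le\lambda\le\Lambda w_f$ satisfies $|\nu(A_f-\lambda O_f)|_{f,y}\le\eta$ for both $\nu=1$ and $\nu=1/w_f$.

(ii) For each $e\in\{0,1\}$ and each $f$-array $x$ with $\|x\|_\infty\le1$, some $f$-array $x'$ supported on $\{A_f=e\}$ has $\|x'\|_\infty\le2K$ and $|x-x'|_{f,y}\le\eta$.

The defect is computable from $y$ and the decisions, and it is continuous in $y$. Let $\hat y$ minimize it among arrays that equal $Y$ on control units, and set $\hat T=\langle Z\hat y\rangle$. Then $\eta(\hat y)\le\eta(Y(0))$.

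*Step 1: $E\eta(Y(0))\le C\delta$.* Take $y=Y(0)$. Lemma A.1 handles (i), with $\lambda=\lambda_f$.

For (ii), fix $f$ and $e$, and condition on $Y(0)$ and the other factors. Index units by a level $j$ of $f$ and an $f$-line $\ell$. Then $|x|_{f,y}=\max_{\psi\in\Psi}x\cdot\psi$, where
$$\Psi=\Big\{\psi:\ \psi_j=\sum_\ell z_\ell m_{j\ell}y_{j\ell}\ \text{ for some } z \text{ with } |z_\ell|\le1\Big\}$$
is a fixed compact, convex, symmetric set.

The part of $x$ on $\{A_f=e\}$ can be kept as it is, so assume that $x$ is supported on $\{A_f\ne e\}$. Minimize over $x'$ supported on $\{A_f=e\}$ with $\|x'\|_\infty\le K$. The minimax theorem gives
$$\min_{x'}|x-x'|_{f,y}=\max_{\psi\in\Psi}\Big\{x\cdot\psi-K\sum_{j:A_f(j)=e}|\psi_j|\Big\}\le\max_{\psi\in\Psi}\sum_jd_j|\psi_j| .$$
Here $d=R_f$ if $e=0$, and $d=-R_f/\lambda_f=O_f-A_f/\lambda_f$ if $e=1$. The right side does not depend on $x$. In both cases the $d_j$ are martingale differences with $|d_j|\le K$.

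Given $d$, draw independent signs $\epsilon_j$ with means $d_j/K$. Each $\epsilon_j$ has mean zero given the earlier signs, so the signs are independent and uniform. The contraction inequality (Ledoux and Talagrand, 1991, Theorem 4.12) states that for such signs and any bounded set $\Psi$,
$$E\sup_\Psi\Big|\sum_j\epsilon_j|\psi_j|\Big|\le2E\sup_\Psi\Big|\sum_j\epsilon_j\psi_j\Big|.$$
Applying Jensen's inequality and then this bound,
$$E\max_\Psi\sum_jd_j|\psi_j|\le K\,E\max_\Psi\sum_j\epsilon_j|\psi_j|\le2K\sum_\ell E\Big|\sum_j\epsilon_jm_{j\ell}y_{j\ell}\Big|\le2K\delta .$$

*Step 2: alternating between two completions.* Let $y$ and $y'$ agree on control units and have defects at most $\eta$. Fix a treated pattern $b$. Below, $\approx$ denotes equality up to $C\eta$. Only a finite range of indices, determined by $\Omega$, will be used, so all constants remain of the stated form.

Let $\nu_f=1$ if $b_f=1$ and $\nu_f=1/w_f$ otherwise. For $j\in\mathbb Z$, put $u_f^j=\nu_fA_f$ when $j$ is odd and $u_f^j=\nu_fw_fO_f$ when $j$ is even. Then $u_f^{b_f}$ is the indicator of $\{A_f=b_f\}$. By (i), in each of the seminorms $|\cdot|_{f,y}$ and $|\cdot|_{f,y'}$, the difference $u_f^1-u_f^0$ is within $\eta$ of a vector of sup norm at most $K(\Lambda-1)$.

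We construct vectors $x_f^j=u_f^j+h_f^j$, supported on $\{A_f\equiv j \bmod 2\}$, such that $h_f^{b_f}=0$, $\|h_f^j\|_\infty\le C(\Lambda-1)$, and
$$|x_f^{2n}-x_f^{2n+1}|_{f,y}\le C\eta,\qquad |x_f^{2n-1}-x_f^{2n}|_{f,y'}\le C\eta .\tag{5}$$
Proceed outward from $j=b_f$. In the seminorm that (5) prescribes for the step from $j$ to $j\pm1$, the vector $x_f^j$ is within $\eta$ of $u_f^{j\pm1}$ plus a vector of sup norm at most $C(\Lambda-1)$. Apply (ii), after scaling, to move this last vector onto the required support. The result is $h_f^{j\pm1}$.

For $n\in\mathbb Z^k$, write $x^n=(x_1^{n_1},\dots,x_k^{n_k})$, and define $G(n)=\Phi_y(x^{2n})$ and $G'(n)=\Phi_{y'}(x^{2n})$. For every $a\in\{0,1\}^k$, (5) gives
$$\Phi_y(x^{2n+a})\approx G(n),\qquad \Phi_{y'}(x^{2n+a})\approx G'(n+a).$$
The product of the components of $x^{2n+a}$ is supported on units with pattern $a$. If $a\in\Omega$, the two left sides are therefore equal, and $G(n)\approx G'(n+a)$. Comparing $a$ with $a_0$ yields
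$$G(n+a-a_0)\approx G(n)\qquad(a\in\Omega).\tag{6}$$
The product of the components of $x^b$ is the indicator of pattern $b$. Hence
$$\langle(y'-y)A_bO_{b^c}\rangle\approx G'(b)-G(0)\approx G(b-a_0)-G(0).\tag{7}$$

*Step 3: the lattice.* If $s=\infty$, then $b-a_0\in L$. Finitely many applications of (6) show that (7) is at most $C\eta$ in absolute value.

Now assume the hypotheses of (c), so that $\mathbb Z^k/L$ is finite. Let $\sigma_f$ shift the $f$th argument of $G$ by one. We have $x_f^{2n+2}-x_f^{2n}=h_f^{2n+2}-h_f^{2n}$. By multilinearity,
$$\Big|\prod_{f\in S}(\sigma_f-1)\,G(n)\Big|\le C(\Lambda-1)^{|S|}.\tag{8}$$

Consider Laurent polynomials in $\sigma_1,\dots,\sigma_k$ modulo the ideal generated by $\{\sigma^{a-a_0}-1:a\in\Omega\}$. The quotient is the group algebra $\mathbb C[\mathbb Z^k/L]$. By Fourier inversion, it is the ring of all functions on the characters $\theta$ with $\theta\cdot L=0$.

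The elements $\prod_{f\in S}(\sigma_f-1)$ with $|S|=s$ vanish simultaneously only at characters of support size less than $s$, that is, only at $\theta=0$. They therefore generate the ideal of functions vanishing at $\theta=0$. This ideal contains $\sigma^{b-a_0}-1$. So there are Laurent polynomials $p_a$ and $p_S$, depending only on $\Omega$ and $b$, with
$$\sigma^{b-a_0}-1=\sum_{a\in\Omega}p_a\,(\sigma^{a-a_0}-1)+\sum_{|S|=s}p_S\prod_{f\in S}(\sigma_f-1).$$
Apply this identity to $G$ at $0$. By (6) and (8), the quantity in (7) is at most $C\{\eta+(\Lambda-1)^s\}$ in absolute value.

Finally, take $y=Y(0)$, $y'=\hat y$ and $\eta=\eta(Y(0))$, and sum over treated patterns $b$. By Step 1, (1) holds with $\hat\beta=0$ in case (b) and with $\hat\beta=C(\Lambda-1)^s$ in case (c). Lemma A.4 completes the proof. ∎

### A.7 Remark 4.1

For any rule, (7) and the case $|S|=1$ of (8) give (1) with $\hat\beta=C(\Lambda-1)$. Lemma A.4 then gives the upper bound.

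For the lower bound, suppose $v\cdot(a-a_0)=0$ on $\Omega$, with $\|v\|_\infty=1$, and that $|v\cdot(\bar p-a_0)|\ge\gamma>0$. Use the construction in A.5 with $S=[k]$, $\kappa=1/2$, $\theta=\vartheta v$, and $\sin$ in place of $-\cos$. Since $|(\log q)'|\le1$, we have $P_1\in\mathcal M(\Lambda)$ whenever $|\vartheta|\le\log\Lambda$. Moreover,
$$E_1T-E_0T=\tfrac12\,4^{-k}E\big\langle\sin\{\vartheta v\cdot(A-a_0)\}\big\rangle\ge\tfrac12\,4^{-k}\big\{\vartheta v\cdot(\bar p-a_0)-|\vartheta|^3k^3/6\big\}.$$
Choose the sign of $\vartheta$ to make the first term positive, and take $|\vartheta|=\min\{\log\Lambda,(3\gamma/k^3)^{1/2}\}$. The difference is at least $4^{-k-1}\gamma|\vartheta|$, which is of order $\Lambda-1$. Lemma A.5 gives the claim. ∎
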